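# The stability threshold of ℓ-boson stars for large ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that nodeless ℓ-boson stars lose their stability under spherical perturbations at the configuration of maximum mass. We prove this in full general relativity for all sufficiently large ℓ. We construct a curve of stars that starts in the nonrelativistic regime and on which the mass has a single critical point. Before that point the stars are linearly stable, and they are nonlinearly stable unless mass concentrates at the center. Every other nodeless star, apart from the critical one, has an exponentially growing mode. The largest stable mass is $0.49031\ldots\ell/\mu+O(\ell^{1/3}/\mu)$, and the corresponding compactness tends to $(17-\sqrt{33})/48$. In particular, no stable star has a light ring.

## I. Introduction

A massive complex scalar field can be held together by its own gravity, forming a boson star [1]. The usefulness of these objects as astrophysical models depends on how massive and compact they can be while remaining stable. Alcubierre et al. [2], using an ansatz of Ref. [3], combined $2\ell+1$ fields with angular momentum number $\ell$ into spherical configurations called ℓ-boson stars. Their simulations for $\ell\le4$ [4] showed that the maximum of the mass separates stable from unstable stars.

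Later work supports this picture. The pulsation equations were derived in Ref. [5], and their unstable modes were counted numerically. In Ref. [6] stars were computed up to $\ell=1600$ and found to resemble thin shells. That paper also obtained effective equations for $\ell\to\infty$ and a limiting stable compactness of about $0.235$, and it asked whether stable stars with light rings appear at large $\ell$. On the rigorous side, Bizoń and Wasserman proved existence for $\ell=0$ [7]. Chávez Nambo and Sarbach recently proved existence and radial orbital stability of the set of ground states in the nonrelativistic theory [8], which has no maximum mass. To my knowledge, the relativistic stability threshold has not been proved for any $\ell\ge1$.

Here we prove it for every sufficiently large $\ell$. We also show more than a computation along one branch can: *every* nodeless star is accounted for, and those off the stable segment, apart from its endpoint, are unstable. The precise statement is the Theorem of Section VI. The lower bound on $\ell$ is not explicit, so the cases simulated in Ref. [4] are not covered.

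Several ingredients come from earlier work. The shell scaling goes back to Ref. [6]. The limiting mass curve is that of Evans' thin shell of counter-rotating particles [9,10], and the link between maximum mass and instability is known for thin shells [11]. No priority is claimed for these limiting formulas. The profile across the shell is the Schrödinger–Newton ground state of Choquard and Stubbe [12], which we treat with the Wronskian method of Ref. [13]. The use of the mass at fixed boson number follows Refs. [14–16]. The new results are the existence and uniqueness of the relativistic stars, the control of all nodeless solutions, and the exact determination of their stability at finite $\ell$.

Section II presents the field equations and Section III the stationary solutions. Section IV gives a stability criterion, and Section V evaluates the second variation that enters it. The main result is stated and proved in Section VI, and Section VII concludes.

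## II. The Einstein–Klein–Gordon system

We set $G=c=\hbar=1$ and take the boson mass to be $\mu=1$. Let $\ell\ge1$, $L^2=\ell(\ell+1)$ and $Q=1+L^2/r^2$. The fields are proportional to $\phi(t,r)Y^{\ell m}$, where $\phi$ is $\sqrt{4\pi}$ times the amplitude of Ref. [4]. The metric is
$$ds^2=-\alpha^2dt^2+x^{-2}dr^2+r^2g_{S^2},\qquad x^2=1-2m/r,\qquad \alpha(\infty)=1 .$$
Put $\sigma=\alpha/x$, $p=r^2\partial_t\phi/(\alpha x)$ and $k=\frac12(|p|^2/r^2+r^2|\partial_r\phi|^2)$. The field equations [2,5] are
$$\partial_rm=x^2k+\tfrac12r^2Q|\phi|^2,\qquad \partial_r\sigma=2k\sigma/r,\tag{1}$$
$$\partial_t\phi=\sigma x^2p/r^2,\qquad \partial_tp=\partial_r(\sigma x^2r^2\partial_r\phi)-\sigma r^2Q\phi .\tag{2}$$
Equations (2) are Hamilton's equations for the total mass $M=m(\infty)$. They conserve $M$ and the boson number $N=\int\operatorname{Im}(\bar\phi p)\,dr$. The energy norm is
$$\|(\phi,p)\|^2=\int_0^\infty\left(r^2|\partial_r\phi|^2+r^2Q|\phi|^2+|p|^2/r^2\right)dr .$$

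By a *star* we always mean a nodeless solution $\phi=e^{i\omega t}f(r)$ with a regular center, $0<\omega<1$, $x>0$, $f>0$ for $r>0$, and $f$ decaying exponentially. We write $\Omega=\omega/\alpha$, so that $p=ie^{i\omega t}P$ with $P=r^2\Omega f/x$. A subscript $c$ denotes a central value. Stars are labelled by
$$V=1-\alpha_c^2/\omega^2=1-\Omega_c^{-2}.\tag{3}$$
The nonrelativistic regime is $V\to0$. Unless stated otherwise, the constants $c,C$ are positive and independent of $\ell$ and $V$.

## III. Stationary configurations

### A. General bounds

Let a dot denote $d/d\tau=rx\,\partial_r$, and let $b=\dot\alpha/\alpha$. The stationary equations are
$$\dot x=\tfrac12(1-x^2)-\tfrac12\left[\dot f^2+r^2(Q+\Omega^2)f^2\right],\tag{4a}$$
$$(r\alpha b)^{\boldsymbol\cdot}=r^3\alpha(2\Omega^2-1)f^2,\qquad (r\alpha\dot f)^{\boldsymbol\cdot}=r^3\alpha(Q-\Omega^2)f.\tag{4b}$$
The second equation in (1) says that $\mathcal C=x^2+2xb-1-\dot f^2+r^2(Q-\Omega^2)f^2$ vanishes. Equations (4) imply $(r\alpha\mathcal C)^{\boldsymbol\cdot}=0$, so this is automatic when the center is regular.

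**Lemma 1.** *Let $L\ge13$. Every star satisfies $f^2\le5/L$, $b\le6$ and $b+f\dot f>0$. Let $r_1\le\infty$ be the first radius where $\Omega^2\le1/2$. Then $r\alpha b$ is positive and increasing on $(0,r_1)$, and $\Omega^2\le3/4$ on $[r_1,\infty)$. Moreover $0<V<1$ and $\Omega\le\Omega_c$.*

*Proof.* Where $L^2f^2\ge2$, Eq. (4a) gives $\dot x\le-Lf\dot f/\sqrt2$, so $x+Lf^2/(2\sqrt2)$ decreases there. Since $0<x\le1$, we get $f^2\le2\sqrt2/L+2/L^2\le5/L$. Where $b\ge0$ we have $(b+4x)^{\boldsymbol\cdot}\le2-b^2$, and hence $b+4x\le6$ everywhere. Next,
$$[r\alpha(b+f\dot f)]^{\boldsymbol\cdot}=r\alpha(\dot f^2+L^2f^2+r^2\Omega^2f^2)>0 .$$
Thus $b+f\dot f>0$ and $\log\alpha+f^2/2$ increases. It follows that $\Omega^2$ can grow outwards by at most a factor $e^{5/L}<3/2$. With (4b), this gives the statements about $r_1$. At a maximum of $f$ we have $\Omega^2\ge Q>1$. That point therefore lies in $(0,r_1)$, where $\Omega$ decreases. ∎

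### B. Rescaled equations

Define
$$\varepsilon=L^{-2/3},\qquad R=L\sqrt{(1-V)/V},\qquad \gamma=1+2V,$$
so that $Q(R)=\Omega_c^2$, and set
$$r=Rs=Re^{\varepsilon\rho},\quad f=\varepsilon V\psi,\quad m=RVu,\quad r\alpha b=\alpha_cRVh,\quad \beta=\alpha/\alpha_c=1+\varepsilon V\Phi .$$
A prime denotes the derivative with respect to $y=\tau/\varepsilon\in\mathbb R$. We fix the origin of $y$ by requiring $\rho-y\to0$ at the center. Then $b=Vh/(s\beta)$, and (4) becomes
$$\begin{aligned}
\rho'&=x=(1-2Vu/s)^{1/2},\qquad \Phi'=h/s,\\
u'&=\tfrac12sx\left[\left(V+(1-V)s^2+s^2\beta^{-2}\right)\psi^2+\varepsilon V\psi'^2\right],\\
h'&=s^3\beta\,(2\beta^{-2}-1+V)\,\psi^2,
\end{aligned}\tag{5}$$
$$\psi''+\varepsilon(x+b)\psi'=W\psi,\qquad W=\varepsilon^2r^2(Q-\Omega^2)=\frac{1-s^2}{\varepsilon}+\frac{s^2(1+\beta)}{\beta^2}\Phi .\tag{6}$$
These equations are regular at $V=0$ and $V=1$. They imply
$$\frac{d}{ds}\frac{W}{s^2}=\frac{2}{\varepsilon s^2}\left(\frac{h}{\beta^3x}-\frac1s\right).\tag{7}$$

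At $\varepsilon=0$ we have $s=\beta=1$ and $W=2(\Phi-\rho)$. With $\chi=\int_{-\infty}^y\psi^2$, we find $x=1-V\chi$, $h=(1+V)\chi$ and
$$\psi''=W\psi,\qquad W'=2(\gamma\chi-1),\qquad W+2y\to0\ \ (y\to-\infty).\tag{8}$$
This is the one-dimensional Schrödinger–Newton system. By the usual Volterra iteration, its solutions decaying at $-\infty$ are labelled by $c_0=\lim\psi/\mathrm{Ai}(-2^{1/3}y)$. They satisfy
$$\psi'^2-W\psi^2=\chi(2-\gamma\chi).\tag{9}$$

**Lemma 2.** *There is $c_*>0$ with the following properties.*

1. *The solution $\psi_0$ with $c_0=c_*$ is positive, decays faster than any exponential at both ends, and has $\chi(\infty)=2/\gamma$. The function $\sqrt\gamma\,\psi_0$ is independent of $V$.*
2. *For $0<c_0<c_*$ the solution changes sign.*
3. *For $c_0>c_*$ there are points where $\psi'>0$, $W>0$ and $\chi$ is arbitrarily large.*
4. *The linearization of (8) at $\psi_0$ has no nonzero bounded solution $\delta\psi$ with $\delta W(-\infty)=0$.*

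*Proof.* By Ref. [12], the system $\psi''=W\psi$, $W''=2\psi^2$ has an even solution with $\psi>0$ and $\int(\psi'^2+(1+|y|)\psi^2)<\infty$. Scaling and translating it gives $\psi_0$. Evenness gives $W'(\infty)=2$, and the linear growth of $W$ gives the decay.

For two positive solutions,
$$(\psi_2'\psi_1-\psi_1'\psi_2)'=(W_2-W_1)\psi_1\psi_2,\qquad (W_2-W_1)''=2\gamma(\psi_2^2-\psi_1^2).$$
If $\psi_2$ has the larger amplitude, then $W_2-W_1$, the Wronskian and $\psi_2/\psi_1$ all increase while both solutions are positive.

Now compare with $\psi_0$. Beyond a fixed point, $(\psi/\psi_0)'\le-c/\psi_0^2$ if $c_0<c_*$, which proves statement 2. If $c_0>c_*$, then $(\psi/\psi_0)'\ge c/\psi_0^2$, so $\psi$ is unbounded on its maximal interval of existence. Then $\chi$ and $W$ tend to $+\infty$ there, which proves statement 3.

A nonzero solution as in statement 4 has $\delta\psi/\psi_0$ tending to a nonzero limit at $-\infty$, say a positive one. The linearized identities then give $(\delta\psi/\psi_0)'\ge c/\psi_0^2$, so $\delta\psi$ is unbounded. ∎

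For $\psi_0$, the values at $y=+\infty$ are
$$x_+=1/\gamma,\qquad u_+=2(1+V)/\gamma^2,\qquad h_+=2(1+V)/\gamma .$$
The next lemma controls the exterior of the shell.

**Lemma 3.** *There is $\delta>0$ such that the following holds for $0\le V\le3/4$. Suppose that $1\le s_T\le1+\delta$ and $0\le\varepsilon\Phi_T\le\delta$ at $y=T$. Suppose also that $x>0$, $u\ge u_+-\delta$ and $h\ge h_+-\delta$ on $[T,y]$. Then, at $y$,*
$$\frac W{s^2}\ge\frac{W_T}{s_T^2}+\frac1{20\varepsilon}\left(\frac1{s_T}-\frac1s\right).$$

*Proof.* We have $d\Phi/ds=h/(\varepsilon s^2x)$, and $W$ increases with $\Phi$. We may therefore freeze $u$ and $h$ at their lower bounds. Then $\varepsilon W/s^2$ is a smooth function of $z=1/s\in[0,1]$ and of $(V,\delta,s_T,\varepsilon\Phi_T)$.

For $\delta=0$ we get $x^2=1-(1-x_+^2)z$ and $\beta=x/x_+$, so that
$$\frac{\varepsilon W}{s^2}=\frac{(1-z)\,G}{x^2},\qquad G=2x_++x_+^2(2-z-z^2)-1+z^2 .$$
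Since $x_+\ge2/5$, we have $G\ge0.12-0.16z+0.84z^2>1/10$. The claim follows by continuity of the difference quotient in $z$. ∎

### C. Convergence to a thin shell

**Proposition 1.** *Take any sequence of stars with $\ell\to\infty$ and $V\to V_0\in[0,1]$. The rescaled solutions converge smoothly on compact $y$-intervals to $\psi_0$ and its metric functions. With $Y=\log(1/\varepsilon)$,*
$$|\psi|+|\psi'|+|\psi''|\le Ce^{-2|y|}\tag{10}$$
*holds for $y\le Y+1$, and it holds for all $y$ if $V\le3/4$.*

*Proof.* We pass to subsequences freely and write $\kappa=\psi'/\psi$, so that $\kappa'=W-\kappa^2-\varepsilon(x+b)\kappa$.

*Step 1: a forbidden situation.* If $V\le1/2$, there is no point with $r<r_1$ at which
$$s\ge8/9,\qquad h\ge9,\qquad W\ge0,\qquad\psi'>0.\tag{11}$$
Indeed, up to $r_1$ we have $\beta\le2$ and $h$ increases, so $W/s^2$ increases by (7). Beyond $r_1$ we have $W>0$ because $\Omega<1$. Thus $\psi$ would increase forever.

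*Step 2: $\psi$ is bounded for $r\le R$.* In this region $W\ge(1-s^2)/\varepsilon\ge0$, so $\psi$ increases. The first maximum of $f$ lies farther out, so $\Omega\ge1$ here. Let $y_R$ correspond to $r=R$, and suppose that $\psi_R=\psi(y_R)\to\infty$.

On $[y_R,y_R+1]$ we have $\Omega\ge1-C\varepsilon$, $0\le b\le6$ and $W\ge-C$. Hence $\kappa\ge-C$ and $\psi\ge\psi_R/2$ on a fixed interval $[y_R,y_R+c]$.

If $V_0>0$, the inequality $x'\le(\varepsilon-V\psi^2)/2$ makes $x$ negative, which is impossible. If $V_0=0$, then $\beta\to1$ on this interval, so
$$h\ge c\psi_R^2(y-y_R),\qquad W\ge-C+c\psi_R^2(y-y_R)^2 .$$
The equation for $\kappa$ now shows that (11) holds at the right endpoint, which is again impossible.

*Step 3: the inner tail.* Let $y_0\le y_R$ be the first point where $x=1/2$, or $y_0=y_R$ if there is none. For $y\le y_0$ we have $\rho'\ge1/2$ and $W\ge c\min(|\rho|,1/\varepsilon)$. Thus $\kappa\ge3$ for $y\le y_0-C$, and $\psi\le C\psi(y_0)e^{3(y-y_0)}$.

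Integrating the equations for $h$ and $\Phi$ gives $W\le C+C\min(|\rho|,1/\varepsilon)$. The equation for $\kappa$ then gives the same upper bound for $\kappa^2$. In particular $\varepsilon\psi'^2\le C\psi^2$, and
$$u/s+h/s+\Phi\le C\psi(y_0)^2e^{6(y-y_0)} .$$
Consequently $\rho-y$ is bounded for $y\le y_0$.

If $y_0<y_R$, the last estimate forces $\psi(y_0)\ge c$. If in addition $\rho(y_0)\to-\infty$, then $W\to\infty$ on $[y_0,y_0+1]$ and $\psi(y_0+1)\to\infty$, contradicting Step 2. So $y_0$ is bounded, and (10) holds for $y\le y_0$.

*Step 4: the limit.* A subsequence converges on $(-\infty,y_0]$ to a solution of (8) with $c_0\ge0$. Written for $(1-x)/V$ in place of $u$, the equations are regular also at $x=0$. The convergence therefore extends to every compact interval on which the limit exists.

If $c_0=0$, then $\psi/\psi(y_0)$ tends to a nonzero solution of Airy's equation, which changes sign. The range $0<c_0<c_*$ is excluded by Lemma 2. If $c_0>c_*$, Lemma 2 gives $x<0$ when $V_0>0$, and it gives (11) when $V_0=0$. Hence $c_0=c_*$.

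*Step 5: the outer tail.* Fix $T$ large, and suppose first that $V\le3/4$. Since $u$ and $h$ increase up to $r_1$, Lemma 3 gives $W\ge10$ from $y=T$ to $r_1$. Beyond $r_1$ we have $W\ge1/\varepsilon$. So $\psi$ decreases for $y\ge T$, and $0<b\le6$ by Lemma 1. The maximum principle gives $\psi\le Ce^{-3y}$. Then $h$ is bounded and $|W|\le C(1+y)e^{2\varepsilon y}$, so (6) yields (10).

If $V\ge3/4$, then $s,\beta\to1$ on $[T,3Y]$, and this interval lies inside $r_1$. Since $h_+/x_+\ge2$, Eq. (7) gives $W\ge10$ there. Lemma 1 gives $\psi\le C\varepsilon^{-1/4}$. By the maximum principle,
$$\psi\le Ce^{-3y}+C\varepsilon^{-1/4}e^{-3(3Y-y)},$$
and (10) follows as before for $y\le Y+1$. ∎

### D. Existence and uniqueness

**Proposition 2.** *For large $\ell$ and each $V\in(0,3/4]$ there is exactly one star. It depends smoothly on $V$, and*
$$\frac ML=\sqrt V\left[\frac{2(1+V)\sqrt{1-V}}{\gamma^2}+O(\varepsilon)\right],\quad
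\frac NL=\sqrt V\left[\frac{2(1-V)}{\gamma}+O(\varepsilon)\right],\quad
\omega=\frac{1+O(\varepsilon V)}{\gamma\sqrt{1-V}} .\tag{12}$$
*The remainders are $O(\varepsilon)$ in $C^2([0,3/4])$.*

*Proof.* Let $w=1+|e^{2\varepsilon y}-1|/\varepsilon$. Define spaces $X_0$ and $X_2$ by the norms
$$\sup e^{|y|}|\psi|\qquad\text{and}\qquad \sup e^{|y|}(|\psi''|+|\psi'|+w|\psi|).$$

*The nonlinear map.* For $V\in[0,3/4]$ and $\psi$ in a small fixed $X_2$-ball about $\psi_0$, solve (5) from $y=-\infty$. Up to a large fixed $T$, this is a regular perturbation of the limit system with integrable coefficients.

For $y\ge T$, use the unknowns $u$, $h$, $\varepsilon(\rho-y)$ and $\varepsilon\Phi$. As long as they are bounded and $x\ge1/3$, the right-hand sides are $O(e^{-y})$ for the first two and $O(\varepsilon e^{-\varepsilon y})$ for the last two. The same holds for their derivatives with respect to the unknowns, $\psi$ and $V$. Both majorants have bounded integrals. Thus $u$ and $h$ stay near $u_+$ and $h_+$, which preserves $x\ge1/3$, and $s$ is comparable to $e^{\varepsilon y}$.

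Gronwall's inequality bounds every $(\psi,V)$-derivative of the four unknowns uniformly. Substituting back into (5) bounds $\rho-y$, $\Phi$ and their $(\psi,V)$-derivatives by $C\min(y,1/\varepsilon)$. Hence $W$ and its $(\psi,V)$-derivatives are $O(w)$.

It follows that
$$F(\psi,V)=\psi''+\varepsilon(x+b)\psi'-W\psi$$
is a smooth map into $X_0$, with each derivative bounded uniformly in $\varepsilon$. Since $\psi_0$ decays faster than any exponential, $F(\psi_0,V)$ and its total $V$-derivatives are $O(\varepsilon)$. By (6) on the left and Lemma 3 on the right,
$$W\ge cw\qquad\text{for }|y|\ge T.\tag{13}$$

*Its linearization.* At $\psi_0$, the derivative $D_\psi F$ is the local operator in (6) plus terms multiplied by $\psi_0$ or $\psi_0'$. Add a fixed, sufficiently large, compactly supported function to $W$. By (13) and the maximum principle, with barrier $e^{-|y|}/w$, the modified local operator $X_2\to X_0$ has a uniformly bounded inverse.

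The difference between this operator and $D_\psi F$ is compact. It also tends to zero on bounded sequences that tend to zero locally in $C^1$, even when $\varepsilon$ and $V$ vary. So $D_\psi F$ has index zero. If its inverse were not uniformly bounded as $\varepsilon\to0$, a normalized sequence would converge locally to a nonzero bounded solution of the linearization of (8). Lemma 2 excludes this.

*The solution.* The implicit function theorem gives exactly one zero of $F$ in a ball of fixed radius. It equals $\psi_0+O(\varepsilon)$, together with its $V$-derivatives. It is positive on $[-T,T]$ because it is close to $\psi_0$, and positive elsewhere by the maximum principle. Decay at $y=-\infty$ selects the regular solution $f\sim r^\ell$ at the center. The bound (13) gives $\omega<1$ and exponential decay in $r$. So this is a star.

By Proposition 1, every star with $V\le3/4$ lies in the same ball once $\ell$ is large. This proves uniqueness.

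Finally,
$$M=RVu(\infty),\qquad N=RV\sqrt{1-V}\int\frac{s^3\psi^2}{\beta}\,dy,\qquad \omega=\frac{\Omega_c}{1+\varepsilon V\Phi(\infty)},$$
and
$$\varepsilon\Phi(\infty)=\int_1^\infty\frac{h_+\,ds}{s^2\sqrt{1-2Vu_+/s}}+O(\varepsilon)=2+O(\varepsilon).$$
These expressions give (12). ∎

## IV. Perturbed configurations

This section applies to any star with $\ell\ge1$, and its constants may depend on the star. Write
$$\phi=e^{i\omega t}(f+a+ia_2),\qquad p=e^{i\omega t}(iP+q_2+iq),\qquad U=(a,q),\quad Z=(a_2,q_2).$$
Let $\Delta$ denote the exact change of a quantity and $\delta$ its linear part. Equation (1) gives the exact identity
$$\partial_r(\sigma\Delta m)=\sigma\left[x^2\Delta k+\tfrac12r^2Q\,\Delta|\phi|^2-\tfrac2r\Delta m\,\Delta k\right],\tag{14}$$
where $\sigma$ and $x$ are background values. Its linear part integrates to
$$\sigma\,\delta m=\omega\,\delta n+\sigma x^2r^2a\,\partial_rf,\qquad \delta n=\int_0^r(fq+Pa)\,dr .$$
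In particular $\delta M=\omega\,\delta N$. Integrating (14) gives
$$\mathcal E:=\Delta M-\omega\Delta N=\tfrac12H_0(U)+\tfrac12H_-(Z)-2\int\frac\sigma r\Delta m\,\Delta k\,dr,\tag{15}$$
where
$$H_0(U)=\int\left[\sigma x^2\left(q^2/r^2+r^2(\partial_ra)^2\right)+\sigma r^2Qa^2-2\omega aq\right]dr ,$$
$$H_-(Z)=H_0(a_2,-q_2)=\int\sigma x^2\left[\frac{(q_2+Pa_2/f)^2}{r^2}+r^2f^2\left(\partial_r\frac{a_2}f\right)^2\right]dr .$$
Thus $H_-\ge0$, and its kernel is spanned by the phase rotation $Z_0=(f,-P)$. The second variation in the $U$ direction is
$$H_+(U)=H_0(U)-4\int\frac\sigma r\,\delta m\,\delta k\,dr,\qquad \delta k=\frac{Pq}{r^2}+r^2\partial_rf\,\partial_ra .$$

Each of $H_\pm$ is a coercive form plus a compact one. Indeed, the term $2\omega aq$ is compact on bounded intervals, and it is dominated by the diagonal terms at large $r$ because $\omega<1$. The gravitational term is compact because $\delta m$ contains no derivative of $a$ and the coefficients in $\delta k$ decay.

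With $\langle U,Z\rangle=\int(aq_2-qa_2)\,dr$, the linearization of (2) reads
$$\langle\partial_tU,\,\cdot\,\rangle=H_-(Z,\cdot\,),\qquad \langle\,\cdot\,,\partial_tZ\rangle=-H_+(U,\cdot\,).\tag{16}$$
It conserves $H_+(U)+H_-(Z)$ and $\delta N(U)=-\langle U,Z_0\rangle$. We use the following terms.

- A *growing mode* is a nonzero finite-energy solution of (16) proportional to $e^{\Gamma t}$ with $\operatorname{Re}\Gamma>0$.
- A star is *linearly stable* if finite-energy solutions of (16) remain bounded modulo $Z_0$.
- A star is *conditionally stable* if for every $\theta>0$ there are $\delta,C$ with the following property. Let $\mathrm d(t)$ be the energy distance from a solution of (1)–(2), continuous in the energy norm, to the phase orbit of the star. If $\mathrm d(0)<\delta$, then $\mathrm d(t)\le C\,\mathrm d(0)$ for as long as the solution exists and satisfies $2m/r\le1-\theta$.

Let $\mathcal H_0=\{U:\delta N(U)=0\}$.

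**Proposition 3.** *The number of independent growing modes is at most the Morse index of $H_+$ on $\mathcal H_0$, and it is nonzero if that index is nonzero. If $H_+$ is positive definite on $\mathcal H_0$, the star is linearly and conditionally stable.*

*Proof.* For $U\in\mathcal H_0$, define $\mathcal ZU$ modulo $Z_0$ by $H_-(\mathcal ZU,\cdot)=\langle U,\cdot\rangle$. The form $\mathcal K(U)=H_-(\mathcal ZU)$ is bounded and positive definite. Modes with $\Gamma\ne0$ correspond to nonzero $U\in\mathcal H_0$ with
$$H_+(U,\cdot)+\Gamma^2\mathcal K(U,\cdot)=0\quad\text{on }\mathcal H_0 .$$
Here $Z=\Gamma\mathcal ZU$, and the free multiple of $Z_0$ absorbs the Lagrange multiplier. Thus $\Gamma^2$ is real, and $H_+$ is negative on the span of the growing modes.

Conversely, $H_++\Gamma^2\mathcal K$ is coercive for large $\Gamma$, because $\mathcal K(U_j)\to0$ forces a bounded sequence $U_j$ to converge weakly to zero. If $H_+$ takes a negative value, the infimum of such $\Gamma$ is positive. At that infimum the form is nonnegative but not coercive, so it has a kernel. This gives a growing mode.

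Now suppose that $H_+>0$ on $\mathcal H_0$. For large $C_1$, the conserved form $H_++H_-+C_1\delta N^2$ is coercive modulo $Z_0$. This is linear stability.

For the nonlinear statement, choose the phase that minimizes the distance $\mathrm d$, so that $Z\perp Z_0$. Write $\Delta k=\delta k+k_2$, with $k_2\ge0$. We have
$$\int k_2\,dr\le\mathrm d^2,\qquad \int\frac{|\delta k|}{r}\,dr\le C\mathrm d,\qquad \frac{|\Delta m|}{r}\le\frac12 .$$
For small $\mathrm d$, Eq. (14) gives $|\Delta m|\le C\mathrm d$ and $|\Delta m-\delta m|\le C\mathrm d^2$. By hypothesis, $2\Delta m/r\le1-\theta$. Hence, for any $r_0>0$,
$$C\mathrm d^2\ge\mathcal E\ge\tfrac12(H_++H_-)-(1-\theta)\int_0^{r_0}\sigma k_2\,dr-C(r_0)\,\mathrm d^3 .$$

After adding $\frac12C_1\delta N^2$, the quadratic form on the right is coercive on $Z\perp Z_0$ for small $r_0$. To see this, note that its principal part is uniformly coercive, since $x^2-(1-\theta)\ge\theta/2$ near the center. A sequence of counterexamples with $r_0\to0$ would therefore have a nonzero weak limit on which $H_++H_-+C_1\delta N^2\le0$.

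Since $\delta N=\Delta N+O(\mathrm d^2)$, we obtain $\mathrm d^2\le C(\mathcal E+(\Delta N)^2)$ for small $\mathrm d$. The right side is conserved and is $O(\mathrm d(0)^2)$. Continuity in time completes the proof. ∎

## V. The second variation for large ℓ

### A. Shell variables

Introduce
$$\lambda=\frac{\delta m}{rx^2},\qquad \zeta=\frac{\omega\,\delta n}{\sigma rx^2}=\lambda-ra\,\partial_rf,\qquad d=\frac x{r^2}\left(q-\frac{Pa}f-P\lambda\right).$$
Then $\omega\,\partial_r\delta n=\sigma r^2\Omega f(d+2\Omega a+\Omega f\lambda)$, and substitution gives
$$H_+=\int\sigma r^2\left[d^2+x^2(\partial_ra)^2+(Q-\Omega^2)a^2-4x^2\lambda\,\partial_rf\,\partial_ra-\Omega^2f^2\lambda^2\right]dr-2\omega\int\lambda\,\partial_r\delta n\,dr .$$
Equation (1) implies $\partial_r(\sigma rx^2)=\sigma(1-r^2Qf^2)$. Integrating by parts,
$$-2\omega\int\zeta\,\partial_r\delta n\,dr=-\int\sigma(1-r^2Qf^2)\zeta^2\,dr .$$

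Now take a star from Proposition 2, and put
$$a=\varepsilon VA,\quad d=VD/r,\quad \zeta=V\nu,\quad \hat\nu=s\beta x\nu,\quad \hat\lambda=\nu+\varepsilon V\psi'A/x .$$
The free variables are $A$ and $D$. The function $\nu$ is determined by
$$\hat\nu'=s^3\beta^{-1}\psi(2A+V\psi\hat\lambda)+\sqrt{\varepsilon V}\,s^2\psi D,\qquad \hat\nu(-\infty)=0,\tag{17}$$
and $\hat\nu(\infty)=\Omega_c\,\delta N/(RV)$. The normalized form $\hat H=H_+/(\alpha_cR\varepsilon V^2)$ is exactly
$$\begin{aligned}\hat H={}&\int s\beta\Big[D^2+A'^2+WA^2-\nu^2-4V\hat\lambda\psi'A'+V^2W\psi^2\nu^2\\&\qquad-\frac{V^2s^2\psi^2}{\beta^2x}(\nu+\hat\lambda)\psi'A\Big]dy-2V\int\frac{\hat\nu'\psi'A}{x}\,dy .\end{aligned}\tag{18}$$
We use the norm $|U|^2=\int s(A'^2+wA^2+D^2)\,dy$. On $\mathcal H_0$, Eq. (17) can be integrated from either end, and (10) gives
$$|\nu|\le Ce^{-|y|/2}|U| .\tag{19}$$

### B. Positivity on a subspace of codimension one

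**Proposition 4.** *Let $\mathcal H_1=\{U\in\mathcal H_0:\int A\psi_0'\,dy=0\}$. For large $\ell$ and $0<V\le3/4$, we have $\hat H(U)\ge c|U|^2$ on $\mathcal H_1$.*

*Proof.* We first study the limit $\varepsilon=0$, writing $\psi$ for $\psi_0$. The constraint becomes $(x\nu)'=2\psi A+V\psi^2\nu$ with $\nu(\pm\infty)=0$. Using $x'=-V\psi^2$, the form (18) becomes
$$H_\infty=\int\left[D^2+A'^2+WA^2-\nu^2-4V\nu\psi'A'-2V\nu'\psi'A+V^2W\psi^2\nu^2\right]dy .$$
We remove the shift in proper distance by setting
$$\xi=V\int_{-\infty}^y\nu,\qquad \tilde A=A-\xi\psi',\qquad\tilde\nu=x\nu-\xi\psi^2 .$$
Then $\tilde\nu'=2\psi\tilde A$ and $\tilde\nu(\pm\infty)=0$. Integrating by parts with $\psi''=W\psi$,
$$H_\infty-\int(D^2+\tilde A'^2+W\tilde A^2)=-\int\left[\nu^2+\xi'^2(\psi'^2-W\psi^2)+\xi W'(2\psi\tilde A+\xi\psi\psi')\right].$$
A further integration by parts, with $W''=2\gamma\psi^2$, gives
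$$-\int\xi W'(2\psi\tilde A+\xi\psi\psi')=\int\left[VW'x\nu^2+\gamma(x^2\nu^2-\tilde\nu^2)\right].$$
By (8) and (9), the total coefficient of $\nu^2$ is
$$-1-V^2\chi(2-\gamma\chi)+2Vx(\gamma\chi-1)+\gamma x^2,$$
which vanishes because $x=1-V\chi$. With $\vartheta=(\tilde A/\psi)'$, we are left with
$$H_\infty=\int\left(D^2+\psi^2\vartheta^2-\gamma\tilde\nu^2\right)dy .\tag{20}$$

The boundary conditions give $\tilde\nu=-2\mathcal G\vartheta$. Here $\mathcal G$ is the integral operator with the positive symmetric kernel
$$\chi(y_<)\left[1-\tfrac12\gamma\chi(y_>)\right],$$
where $y_<$ and $y_>$ are the smaller and larger of its two arguments. By (9), the function $\vartheta_0=-(\psi'/\psi)'=\chi(2-\gamma\chi)/\psi^2$ is positive. It satisfies
$$\mathcal G\vartheta_0=\psi^2/2,\qquad \mathcal G\psi^2=\psi^2\vartheta_0/(2\gamma).$$
The Cauchy–Schwarz inequality therefore gives
$$\gamma\int\tilde\nu^2\le2\gamma\int\psi^2\,\mathcal G(\vartheta^2/\vartheta_0)=\int\psi^2\vartheta^2 ,$$
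with equality only if $\vartheta\propto\vartheta_0$. Thus $H_\infty\ge0$. It vanishes only when $D=0$ and $\tilde A\propto\psi'$, that is, $A\propto\psi'/x$. This direction violates $\int A\psi'=0$.

If the proposition failed, there would be a sequence in $\mathcal H_1$ with $\varepsilon\to0$, $|U|=1$ and $\limsup\hat H\le0$. A subsequence converges weakly on compact intervals, with $A$ and $\nu$ converging locally uniformly. By (10) and (19), all terms in (18) after the first three converge. By (13), the first three are coercive up to an integral of $A^2$ over $[-T,T]$. The limit is therefore nonzero, and it satisfies $H_\infty\le0$ and $\int A\psi_0'=0$. This is a contradiction. ∎

## VI. Stability results

### A. Summary of results

**Theorem.** *There is $\ell_0$ such that the following holds for every $\ell\ge\ell_0$.*

*(a) Every star has $0<V<1$. For each $V\in(0,3/4]$ there is exactly one star, and it satisfies (12). Along this curve the mass has exactly one critical point, a nondegenerate maximum at*
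$$V_\ell=V_*+O(\ell^{-2/3}),\qquad V_*=\frac{\sqrt{33}-5}4 .$$

*(b) Every star with $V<V_\ell$ is linearly stable and conditionally stable. The star with $V=V_\ell$ has no growing mode.*

*(c) Every star with $V>V_\ell$ has a growing mode. It has exactly one if $V\le3/4$.*

*(d) At $V=V_\ell$,*
$$M=\frac{2(1+V_*)\sqrt{V_*(1-V_*)}}{(1+2V_*)^2}\,\ell+O(\ell^{1/3})=0.49031\ldots\ell+O(\ell^{1/3}),$$
*and as $\ell\to\infty$,*
$$\omega\to0.8077\ldots,\qquad \max_r\frac mr\to\frac{17-\sqrt{33}}{48}=0.23448\ldots$$
*No star with $V\le V_\ell$ has a light ring. Along the curve, the binding energy $M-N$ changes sign exactly once, from negative to positive, at $V=(\sqrt{17}-1)/8+O(\ell^{-2/3})$.*

The three regions identified in Ref. [4] (stable, unstable and bound, unstable and unbound) thus occur in that order, with explicit limiting boundaries. The constants are consistent with the fit $M\approx0.50\,\ell+0.82$ and the compactness $0.235$ reported in Ref. [6].

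*Proof of (a) and (d).* Existence and uniqueness are Lemma 1 and Proposition 2. Along the curve, $\partial_VM=\omega\,\partial_VN$, and (12) gives
$$\partial_VN=\frac{L}{\sqrt V\gamma^2}\left[1-5V-2V^2+O(\varepsilon)\right],\tag{21}$$
with a remainder that is $O(\varepsilon)$ in $C^1$. The bracket has a single simple zero, which is $V_\ell$. The stated mass and frequency follow from (12). The maximum of $m/r=Vu/s$ tends to $Vu_+$.

A light ring requires $r\partial_r\alpha=\alpha$, that is, $b=x$. The supremum of $b/x=Vh/(s\beta x)$ tends to $Vh_+/x_+=2V(1+V)$, which is below $0.45$ for $V\le V_*$.

Finally, $M-N\to0$ as $V\to0$, and $\partial_V(M-N)=(\omega-1)\partial_VN$. So the binding energy decreases up to $V_\ell$ and increases afterwards. By (12), its limiting zero solves $4V^2+V-1=0$. ∎

### B. Stars with $V\le3/4$

By Proposition 4, only one direction in $\mathcal H_0$ remains to be examined. Let $U_V=V\partial_V(f,P)$, with the derivative taken at fixed $r$. It has finite energy by the $X_2$ bounds in Proposition 2. Differentiating the stationary equations gives
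$$H_+(U_V,\cdot)=V\partial_V\omega\;\delta N(\cdot),\qquad \delta N(U_V)=V\partial_VN .\tag{22}$$

Choose a perturbation $U_E$ with $D=0$, with $A$ a multiple of a fixed nonnegative bump function, and with $\delta N(U_E)=V\partial_VN$. By (17) and (21), $|U_E|\le C|n_V|$, where
$$n_V:=\hat\nu(\infty)=\frac{\Omega_c\,\partial_VN}{R}=\frac{1-5V-2V^2}{\gamma^2(1-V)}+O(\varepsilon).$$

For $U_E$, every term in (18) is $O(n_V^2)$ except the one containing $-\nu^2$, which extends over the whole exterior. In the exterior we have, up to errors that decay exponentially in $y$,
$$\hat\nu=n_V,\qquad \beta=x/\alpha_c,\qquad x^2=1-2Vu(\infty)/s .$$
Since $\alpha_c=1/\gamma+O(\varepsilon)$,
$$\hat H(U_E)=-n_V^2\left[\frac{\alpha_c}\varepsilon\int_1^\infty\frac{ds}{s^2x^4}+O(1)\right]=-n_V^2\left[\frac\gamma\varepsilon+O(1)\right].$$
Equivalently, $H_+(U_E)=-RV^2n_V^2(1+O(\varepsilon))$.

The difference $U_V-U_E$ lies in $\mathcal H_0$, and (22) gives
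$$H_+(U_V-U_E)=-V^2\partial_V\omega\,\partial_VN+H_+(U_E).$$
For $U_1\in\mathcal H_1$, Eqs. (19) and (22) give
$$|\hat H(U_V-U_E,U_1)|=|\hat H(U_E,U_1)|\le C|n_V|\,|U_1| .$$
By Proposition 4, minimizing over $U_1$ changes $H_+$ by only $O(R\varepsilon V^2n_V^2)$. Therefore
$$\begin{aligned}\min_{U_1\in\mathcal H_1}H_+(U_V-U_E+U_1)&=-V^2\,\partial_VN\left[\partial_V\omega+\Omega_cn_V+O(\varepsilon)\right]\\&=V^2\,\partial_VN\left[\frac1{2(1-V)^{3/2}}+O(\varepsilon)\right],\end{aligned}\tag{23}$$
where the last step uses (12). The error is proportional to $\partial_VN$. The sign of (23) is therefore exactly that of $\partial_VN$, however close $V$ is to $V_\ell$.

If $\partial_VN\ne0$, the minimum is nonzero. So $U_V-U_E\notin\mathcal H_1$, and this vector spans $\mathcal H_0$ together with $\mathcal H_1$. Hence $H_+$ is positive definite on $\mathcal H_0$ for $V<V_\ell$, and it has index one for $V_\ell<V\le3/4$.

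At $V=V_\ell$, the vector $U_V$ lies in the kernel of $H_+$ on $\mathcal H_0$. It is nonzero by (22), since $\partial_V\omega\ne0$ there. So it does not lie in $\mathcal H_1$, and $H_+\ge0$ on $\mathcal H_0$. Proposition 3 now proves (b), and it proves (c) for $V\le3/4$.

### C. Stars with $V\ge3/4$

These stars may carry further matter outside their innermost shell. We show that dilating this shell at fixed $N$ lowers the mass at second order. It suffices to consider a sequence of stars with $\ell\to\infty$ and $V\to V_0\in[3/4,1]$.

Let $\eta(y)$ be a smooth cutoff equal to $1$ for $y\le Y$ and to $0$ for $y\ge Y+1$. For $\Lambda$ near $1$, put
$$\varpi^2=1-V+V\Lambda^{-2},\qquad \hat x=1-\frac\varpi\Lambda(1-x),\qquad g^2=\left(\frac{\hat x}{\Lambda^3\varpi x}\right)^{\eta},$$
and define new data by
$$\tilde r=\Lambda^\eta r,\qquad \tilde f(\tilde r)=g\,f(r),\qquad \tilde P(\tilde r)=\frac{P(r)}{g\,d\tilde r/dr}.$$
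They have the same $N$ for every $\Lambda$. The tangent $U$ at $\Lambda=1$ therefore lies in $\mathcal H_0$, and $H_+(U)=\partial_\Lambda^2M$ by (15).

Write the new mass function as $RV\tilde u(y)$, and let $\tilde x^2=1-2V\tilde u/(\Lambda s)$. For $y\le Y$, Eq. (1) becomes the linear equation
$$\tilde u'=\frac{sx}2\left[\frac{\tilde x^2s^2\psi^2}{x^2\beta^2g^2\Lambda^3}+\Lambda^3g^2\left(\frac V{\Lambda^2}+(1-V)s^2\right)\psi^2+\varepsilon V\Lambda\frac{\tilde x^2}{x^2}\big((g\psi)'\big)^2\right].$$
By Proposition 1, its coefficients and their first two $\Lambda$-derivatives converge in $L^1$. The limit equation is
$$\tilde u'=\tfrac12\varpi\,(\tilde x^2/\hat x+\hat x)\,\psi_0^2,$$
which is solved by $\tilde x=\hat x$. With $j=1-x_+=2V/\gamma$, its solution has
$$V\tilde u(\infty)=j\varpi-\frac{j^2\varpi^2}{2\Lambda},\qquad \partial_\Lambda^2\big(V\tilde u(\infty)\big)\Big|_{\Lambda=1}=\frac{2V^2}{\gamma^2}(1-5V-2V^2).$$

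On $[Y,Y+1]$, each $\Lambda$-derivative costs at most a factor $C/\varepsilon$, while $\psi^2+\psi'^2\le C\varepsilon^4$ by (10). This interval therefore contributes only $O(\varepsilon^2)$. For $y\ge Y+1$ the data are unchanged, so $\sigma\Delta m$ is constant by (14). Altogether,
$$H_+(U)=\sigma\big|_{y=Y+1}\,R\left[\frac{2V^2}{\gamma^2}(1-5V-2V^2)+o(1)\right]<0 .$$
Proposition 3 gives a growing mode. This completes the proof of the Theorem. ∎

## VII. Conclusions

For all sufficiently large $\ell$, the configuration of maximum mass is exactly the boundary of radial stability for relativistic nodeless ℓ-boson stars. The stable stars form a single segment, on which each star is determined by its boson number. Every nodeless star beyond its endpoint is linearly unstable, including any that are not connected to it. The stable mass grows linearly with $\ell$, and the stable stars are never compact enough to have light rings.

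The result has three limitations. First, $\ell_0$ comes from compactness arguments and is not explicit. Existence and uniqueness are proved only for $V\le3/4$, although instability is proved for every star beyond that range.

Second, nonlinear stability is conditional. Since $|\Delta m|\le C\,\mathrm d$, the condition $2m/r\le1-\theta$ with small $\theta$ can fail only at radii of the order of the initial perturbation. We have not excluded such a concentration or proved global existence. We also do not determine which of the outcomes seen in Ref. [4] follows an instability.

Third, only perturbations that preserve the spherical ansatz are treated. Nonrelativistic calculations suggest nonspherical instabilities for $\ell\ge2$ [17], and their relativistic counterparts require a separate analysis.

## References

[1] D. J. Kaup, Phys. Rev. **172**, 1331 (1968); R. Ruffini and S. Bonazzola, Phys. Rev. **187**, 1767 (1969).

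[2] M. Alcubierre et al., *ℓ-Boson stars*, arXiv:1805.11488.

[3] I. Olabarrieta, J. F. Ventrella, M. W. Choptuik and W. G. Unruh, Phys. Rev. D **76**, 124014 (2007).

[4] M. Alcubierre et al., *Dynamical evolutions of ℓ-boson stars in spherical symmetry*, arXiv:1906.08959.

[5] M. Alcubierre et al., *On the linear stability of ℓ-boson stars with respect to radial perturbations*, arXiv:2103.15012.

[6] M. Alcubierre et al., *Extreme ℓ-boson stars*, arXiv:2112.04529.

[7] P. Bizoń and A. Wasserman, Commun. Math. Phys. **215**, 357 (2000).

[8] E. Chávez Nambo and O. Sarbach, *Existence of nonrelativistic ℓ- and multi-ℓ-boson stars and their radial stability*, arXiv:2605.27529.

[9] A. B. Evans, Gen. Relativ. Gravit. **8**, 155 (1977).

[10] R. J. Gleiser and M. A. Ramirez, arXiv:0807.4728 and arXiv:0908.2401.

[11] P. LeMaitre and E. Poisson, *Equilibrium and stability of thin spherical shells in Newtonian and relativistic gravity*, arXiv:1909.06253.

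[12] Ph. Choquard and J. Stubbe, *The one-dimensional Schrödinger–Newton equations*, arXiv:0707.0346.

[13] Ph. Choquard, J. Stubbe and M. Vuffray, *Stationary solutions of the Schrödinger–Newton model: an ODE approach*, arXiv:0712.3103.

[14] T. D. Lee and Y. Pang, Nucl. Phys. B **315**, 477 (1989); M. Gleiser and R. Watkins, Nucl. Phys. B **319**, 733 (1989).

[15] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[16] Z. Lin and C. Zeng, Comm. Pure Appl. Math. **75**, 2511 (2022); M. Hadžić and Z. Lin, Commun. Math. Phys. **387**, 729 (2021).

[17] E. Chávez Nambo, A. A. Roque and O. Sarbach, *Are nonrelativistic ground state ℓ-boson stars only stable for ℓ=0 and ℓ=1?*, arXiv:2310.18405.
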